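\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\Tt}{\mathbb T}
\newcommand{\Vect}{\mathrm{Vec}}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Rad}{Rad}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\alt}{alt}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Pt}{Pt}
\DeclareMathOperator{\Ph}{Ph}
\DeclareMathOperator{\Fus}{Fus}
\DeclareMathOperator{\Hopf}{Hopf}
\DeclareMathOperator{\Dbl}{Dbl}
\DeclareMathOperator{\Alg}{Alg}

\begin{document}

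\title[The Number of Semisimple Hopf Algebras and Twisted Doubles]{The Number of Semisimple Hopf Algebras, Twisted Drinfeld Doubles and their Fusion Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $p$ be a prime. Higman and Sims showed that there are $p^{2n^3/27+o(n^3)}$ groups of order $p^n$. We solve the corresponding problem for Hopf algebras and for tensor categories: there are $p^{n^3/8+O(n^{14/5})}$ semisimple complex Hopf algebras of dimension $p^n$, and $p^{n^3/6+O(n^{14/5})}$ integral fusion categories of that dimension, uniformly in $p$. The upper bounds come from a structure theorem for finite $p$-groups, together with constraints on commutators which are extracted from the shuffle homomorphism.

The second estimate also counts the twisted Drinfeld doubles of groups of order $p^n$, and even their fusion algebras, which are the twisted equivariant K-theory rings of these groups. We extend the counts of categories and of Hopf algebras to group-theoretical ones of arbitrary dimension.
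\end{abstract}

\maketitle

\section*{Introduction}

This paper determines, to leading order in the exponent, how many semisimple Hopf algebras and how many integral fusion categories have a given prime power dimension. It does the same for the fusion algebras of twisted Drinfeld doubles.

Galindo, Guti\'errez and Uribe \cite{GGU} set out to find the number of fusion categories and of fusion algebras attached to a fixed semi-direct product. Their categories include the representations of the twisted Drinfeld double $D^\omega(G)$ of \cite{DPR}, whose fusion algebra is a twisted $G$-equivariant K-theory ring of $G$ \cite{Willerton}, and the comodules over split abelian extensions of Hopf algebras. Behind their problem lies the general one of counting all such objects of a given dimension. The numbers are finite, by \cite{Stefan} for semisimple Hopf algebras and by \cite{ENO} for fusion categories. Exact counts exist in small cases: see \cite{Masuoka,Kashina} for Hopf algebras of dimensions $p^3$ and $16$, and \cite{GMN,MU,MS} for twisted doubles of groups of order less than $32$. For groups the asymptotic answer is classical. There are $p^{2n^3/27+O(n^{8/3})}$ groups of order $p^n$ \cite{Higman,Sims}, and Pyber \cite{Pyber} extended the upper bound to all orders; see \cite{BNV}. We know of no earlier determination of the growth rate for Hopf algebras or for fusion categories.

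Our main result is Theorem \ref{thm:main}. With absolute implied constants, it states that
\begin{align*}
\#\{\text{semisimple Hopf algebras of dimension }p^n\}&=p^{\frac18n^3+O(n^{14/5})},\\
\#\{\text{integral fusion categories of dimension }p^n\}&=p^{\frac16n^3+O(n^{14/5})},\\
\#\{\text{fusion algebras of }D^\omega(G),\ |G|=p^n\}&=p^{\frac16n^3+O(n^{14/5})}.
\end{align*}
Integral fusion categories are the representation categories of semisimple quasi-Hopf algebras \cite{ENO}. So groups, Hopf algebras and quasi-Hopf algebras have the three growth constants $\frac2{27}<\frac18<\frac16$. Theorem \ref{thm:general} extends the first two estimates to group-theoretical objects of any dimension.

The upper bounds take three steps. First, we prove that every $p$-group has a subgroup $K$ of small index whose commutator subgroup is that of a subgroup $H\le K$ with few generators. The idea of using such an $H$ is due to Sims. In the original group it may need many generators, and passing to $K$ removes this difficulty. Second, we show that $K$ and its $3$-cocycle are then described, apart from a negligible amount of data, by a table of commutators and an alternating trilinear form. This gives the constant $\frac16$. Third, we use the shuffle cochains of \cite{DPR,GGU} to show that a fiber functor confines the commutators to cosets of two subgroups with small intersection. This lowers the constant to $\frac18$.

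The lower bounds for categories and Hopf algebras come from elementary abelian groups, by a count in the manner of Higman. Fusion algebras need more work, because they forget part of the cocycle; already for $(\Z/p)^3$ there are inequivalent twisted doubles with the same modular data \cite{LT}. We show that after adding $O(\sqrt n)$ coordinates, nearly all of a typical trilinear form can be read off from the fusion rules.

Two matters are left open. We do not claim that the error term is optimal, and in dimensions which are not prime powers we do not count objects that fail to be group-theoretical.

Section \ref{sec:prelim} collects cohomological estimates and the results we quote. The structure theorem for $p$-groups is in Section \ref{sec:sims}, and the two upper bounds are in Sections \ref{sec:pointed} and \ref{sec:hopf}. Section \ref{sec:lower} gives the lower bounds. The main theorems are assembled in Section \ref{sec:main} and illustrated in Section \ref{sec:examples}. The appendix, Section \ref{sec:appendix}, supplies the linear algebra used in Section \ref{sec:sims}.

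\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
Hopf algebras and fusion categories are over $\C$, and the dimension of a category is its Frobenius--Perron dimension. All implied constants are absolute, and $n,s\ge1$.

For a finite set $X$ put $\ell(X)=\log_p|X|$, and for a subgroup $K\le G$ put $\ell(G:K)=\ell(G)-\ell(K)$. We write $G'$ for the commutator subgroup and $c_x(g)={}^xg=xgx^{-1}$. The circle $\Tt=\mathbb R/\Z$ is written additively. Cochains are normalized, $d$ is their differential, and the coefficients are in $\Tt$ unless they are displayed.

\subsection{Cohomology of $p$-groups}
Let $P$ be a $p$-group of order at most $p^n$ generated by $s$ elements; one may always take $s=n$. Then $P$ has at most $p^{n^2}$ subgroups and at most $p^{sn}$ automorphisms, and $|H^1(P,M)|\le|M|^s$ for each finite module $M$. We use these facts freely.

\begin{lemma}\label{lem:coh}
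For such a group, $\ell(H^2(P))\le sn$ and $\ell(H^3(P))\le(s+2)n^2$. Up to isomorphism there are at most $p^{O(sn^2)}$ such groups.
\end{lemma}

\begin{proof}
Let $Z\le P$ be central of order $p$ and let $Q=P/Z$, which is also generated by $s$ elements. We have $H^1(Z)\cong H^3(Z)\cong\F_p$ and $H^2(Z)=0$. The Lyndon--Hochschild--Serre spectral sequence gives
\begin{align*}
\ell(H^2(P,\F_p))&\le\ell(H^2(Q,\F_p))+s+1,\\
\ell(H^2(P))&\le\ell(H^2(Q))+s,\\
\ell(H^3(P))&\le\ell(H^3(Q))+\ell(H^2(Q,\F_p))+1.
\end{align*}
By induction $\ell(H^2(P,\F_p))\le(s+1)n$, and the two stated bounds follow. The group $P$ is built by at most $n$ central extensions by $\F_p$, with at most $p^{(s+1)n}$ choices at each step.
\end{proof}

For an abelian group $A$ there is a natural homomorphism
\[
\alt:H^3(A)\to\Hom(\Lambda^3A,\Tt),\quad
\alt[\omega](g_1,g_2,g_3)=\sum_{\sigma\in\mathfrak S_3}\operatorname{sgn}(\sigma)\,\omega(g_{\sigma1},g_{\sigma2},g_{\sigma3}).
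\]
It is dual to the Pontryagin product $\Lambda^3A\to H_3(A,\Z)$, which is injective \cite[V.6]{Brown}, so it is surjective. If $A=\bigoplus_i\Z/m_i$, the K\"unneth formula gives
\[
|H^3(A)|=|\Lambda^3A|\cdot\prod_{i\le j}\gcd(m_i,m_j).
\]
Hence for an abelian $p$-group of order at most $p^n$ we have
\begin{equation}\label{eq:alt}
|\ker(\alt)|\le p^{n^2}.
\end{equation}

\subsection{Twisted groups}
A $2$-cocycle $b$ on a finite group $B$ is \emph{nondegenerate} if the twisted group algebra $\C_bB$ is a matrix algebra.

\begin{definition}\label{def:twisted}
A \emph{twisted group} is a finite group $G$ with a class $[\omega]\in H^3(G)$. An isomorphism of twisted groups is a group isomorphism preserving the classes. A twisted group is \emph{of Hopf type} if there are subgroups $F_1,F_2\le G$ and cochains $\psi_i\in C^2(F_i)$ such that
\[
d\psi_i=\omega|_{F_i},\qquad G=F_1F_2,
\]
and the cocycle $\psi_1-\psi_2$ is nondegenerate on $F_1\cap F_2$.
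\end{definition}

\begin{lemma}\label{lem:index}
A given twisted group of order $p^{n-t}$ is obtained, by restriction to a subgroup, from at most $p^{O(tn^2)}$ isomorphism classes of twisted groups of order $p^n$.
\end{lemma}

\begin{proof}
A subgroup of a $p$-group is joined to the whole group by a chain in which each term is normal of index $p$ in the next. So we may assume that $t=1$ and $K\triangleleft G$. Choose $x\in G\setminus K$. Then $G$ is determined by $K$, by $c_x|_K$ and by $x^p\in K$, which leaves at most $p^{n^2+n}$ possibilities. For each of them, the kernel of the restriction $H^3(G)\to H^3(K)$ has order at most
\[
|H^3(\Z/p)|\cdot|H^2(\Z/p,H^1(K))|\cdot|H^1(\Z/p,H^2(K))|\le p^{1+n+n^2}.
\]
Here we used Lemma \ref{lem:coh} and the fact that a cohomology group of a cyclic group is a subquotient of the coefficients.
\end{proof}

\subsection{Fusion categories and Hopf algebras}
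Let $\Vect_G^\omega$ be the category of $G$-graded vector spaces with associator $\omega$. Two such categories are tensor equivalent exactly when the twisted groups are isomorphic. A fusion category is \emph{group-theoretical} if it is Morita equivalent to some $\Vect_G^\omega$; its dimension is then $|G|$. A semisimple Hopf algebra is group-theoretical if its category of representations is. We refer to \cite{EGNO} for these notions, and we quote three results.

\begin{enumerate}[label=(Q\arabic*),leftmargin=*]
\item\label{q1} Every indecomposable module category over $\Vect_G^\omega$ is given by a subgroup $F\le G$ and a cochain $\psi$ with $d\psi=\omega|_F$, taken modulo coboundaries. Hence every fusion category Morita equivalent to $\Vect_G^\omega$ is the dual category $\mathcal C(G,\omega,F,\psi)$ of such a pair \cite{Ostrik}.
\item\label{q2} The fiber functors on $\mathcal C(G,\omega,F_1,\psi_1)$ are given, up to isomorphism, by the pairs $(F_2,\psi_2)$ which satisfy the conditions of Definition \ref{def:twisted} \cite{Ostrik}. A fusion category with a fiber functor determines a semisimple Hopf algebra, and all semisimple Hopf algebras arise in this way \cite[Chapter 5]{EGNO}.
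\item\label{q3} Every integral fusion category of prime power dimension is group-theoretical \cite{DGNO}; see also \cite[Section 9.14]{EGNO}.
\end{enumerate}

For an integer $N\ge2$ we consider the following numbers.
\begin{itemize}[leftmargin=*]
\item $\Pt(N)$ counts twisted groups of order $N$ up to isomorphism, and $\Ph(N)$ counts those of Hopf type.
\item $\Fus(N)$ counts group-theoretical fusion categories of dimension $N$ up to tensor equivalence.
\item $\Hopf(N)$ counts group-theoretical Hopf algebras of dimension $N$ up to isomorphism.
\item $\Dbl(N)$ counts the categories $\Rep D^\omega(G)$ with $|G|=N$ up to braided equivalence.
\item $\Alg(N)$ counts the fusion algebras of these categories, that is, their Grothendieck rings up to isomorphisms preserving the basis of simple objects.
\end{itemize}
Group-theoretical categories are integral. So by \ref{q3}, $\Fus(p^n)$ counts all integral fusion categories of dimension $p^n$, and $\Hopf(p^n)$ counts all semisimple Hopf algebras of dimension $p^n$.

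Write $N=\prod_pp^{n_p}$ and $\mu=\max_pn_p$.

\begin{lemma}\label{lem:compare}
Put $M=N^{2\mu+1}$. The Morita class of a group-theoretical category of dimension $N$ contains at most $M$ tensor equivalence classes. Moreover
\[
\Alg(N)\le\Dbl(N)\le\Pt(N)\le\Fus(N)\le M\Pt(N),
\]
\[
M^{-1}\Ph(N)\le\Hopf(N)\le M^2\Ph(N).
\]
\end{lemma}

\begin{proof}
Let $|G|=N$ and $F\le G$. A finite group whose Sylow subgroups are generated by $\mu$ elements is generated by $\mu+1$ elements \cite{Guralnick,Lucchini}; for $p$-groups there is nothing to prove. So there are at most $N^{\mu+1}$ choices of $F$. Restriction to Sylow subgroups and Lemma \ref{lem:coh} give $|H^2(F)|\le N^\mu$. There are therefore at most $M$ pairs in \ref{q1}, which proves the first assertion and the first line.

By \ref{q2}, every group-theoretical Hopf algebra comes from a twisted group of Hopf type and two such pairs. Conversely, every twisted group of Hopf type lies in the Morita class of a Hopf algebra. This proves the second line.
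\end{proof}

\subsection{The shuffle cochains}
Let $\omega$ be a $3$-cocycle on $G$, and let $d\psi=\omega|_F$ on a subgroup $F$. The dual of the shuffle homomorphism of \cite{GGU}, applied to $\omega$ and to $\psi$, has the components
\begin{align*}
\alpha_{x,y}(g)&=\omega(x,y,g)-\omega(x,{}^yg,y)+\omega({}^{xy}g,x,y),\\
\beta_x(g,h)&=\omega(x,g,h)-\omega({}^xg,x,h)+\omega({}^xg,{}^xh,x),\\
\chi_x(g)&=\psi(x,g)-\psi({}^xg,x)\qquad(x,g\in F).
\end{align*}
The first two are the cochains which define $D^\omega(G)$. For $x,y\in F$, substituting $\omega=d\psi$ gives the following identities of cochains on $F$:
\begin{equation}\label{eq:shF}
\beta_x+d\chi_x=\psi-c_x^*\psi,\qquad
\chi_y+c_y^*\chi_x=\chi_{xy}+\alpha_{x,y}.
\end{equation}
For $x,y\in G$ we have the following identities on $G$:
\begin{equation}\label{eq:shG}
d\beta_x=\omega-c_x^*\omega,\qquad
\beta_y+c_y^*\beta_x=\beta_{xy}-d\alpha_{x,y}.
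\end{equation}
They follow from \eqref{eq:shF} after pulling back to a free group mapping onto $G$, where $\omega$ becomes a coboundary.

\section{Sims subgroups with few generators}\label{sec:sims}

\begin{definition}
A subgroup $H$ of a $p$-group $K$ is a \emph{Sims subgroup} if $H'=K'$.
\end{definition}

A Sims subgroup is normal and has abelian quotient. Any subgroup containing it is again a Sims subgroup. The next lemma is well known from the enumeration of $p$-groups \cite{Sims,BNV}.

\begin{lemma}\label{lem:sims}
Let $K$ be a finite $p$-group and $H\le K$. If $H'$ maps onto $K'/[K',K](K')^p$, then $H'=K'$.
\end{lemma}

\begin{proof}
Let $\mathfrak k=\bigoplus_i\mathfrak k_i$ be the graded Lie ring of the lower central series of $K$. Let $\mathfrak h$ be the subring generated by the image of $H$ in $\mathfrak k_1$. By hypothesis $\mathfrak h_2+p\mathfrak k_2=\mathfrak k_2$, so $\mathfrak h_2=\mathfrak k_2$. For $x\in\mathfrak k_1$, the derivation $[x,-]$ maps the generators of $\mathfrak h$ into $\mathfrak h$, and hence preserves $\mathfrak h$. Induction gives $\mathfrak k_{i+1}=[\mathfrak k_1,\mathfrak h_i]=\mathfrak h_{i+1}$ for $i\ge2$. Thus $H'$ covers every factor $\mathfrak k_i$ with $i\ge2$, and $H'=K'$.
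\end{proof}

For a bilinear map $\gamma$ and subspaces $S,T$, we write $\gamma(S,T)$ for the span of the values of $\gamma$ on $S\times T$.

\begin{theorem}\label{thm:structure}
Every group $G$ of order $p^n$ has a subgroup $K$ with $\ell(G:K)\le n^{4/5}$ which contains a Sims subgroup generated by $O(n^{4/5})$ elements.
\end{theorem}

\begin{proof}
Put $k=\lceil n^{1/5}\rceil$. Choose $K\le G$ for which $k\,\ell(K)-\ell(K')$ is as large as possible. Comparison with $G$ gives $k\,\ell(G:K)\le n$. Comparison with a subgroup $X\le K$ gives
\[
\ell(K':X')\le k\,\ell(K:X).
\]

Consider the $\F_p$-vector spaces $V=K/K'K^p$ and $W=K'/[K',K](K')^p$. The commutator induces a bilinear map $\gamma:V\times V\to W$ with $\gamma(V,V)=W$. Taking for $X$ the preimage of a subspace $U\subset V$, we obtain
\begin{equation}\label{eq:robust}
\codim_W\gamma(U,U)\le k\codim_VU.
\end{equation}

Next choose $S\subset V$ for which $\dim\gamma(S,S)-k\dim S$ is as large as possible. Comparison with the zero subspace gives $\dim S\le n/k$. Let $\overline W=W/\gamma(S,S)$, and let $\bar\gamma:V\times V\to\overline W$ be the induced map. Comparison with $S+T$ shows that
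\[
\dim\bar\gamma(T,T)\le k\dim T\qquad\text{for every subspace }T\subset V.
\]
By Proposition \ref{prop:bilinear}, there is a subspace $U$ of codimension $O(k^3)$ with $\dim\bar\gamma(U,U)=O(k^3)$. Together with \eqref{eq:robust} this gives $\dim\overline W=O(k^4)$.

The values of $\bar\gamma$ span $\overline W$. So by adding at most $2\dim\overline W$ vectors to $S$, we obtain a subspace $S_1$ with $\gamma(S_1,S_1)=W$ and $\dim S_1=O(n^{4/5})$. Lifts of a basis of $S_1$ generate a Sims subgroup of $K$, by Lemma \ref{lem:sims}.
\end{proof}

\section{The number of twisted groups}\label{sec:pointed}

In the next two subsections, $K$ is a $p$-group of order at most $p^n$ and $H$ is a Sims subgroup generated by $s$ elements. Put $A=K/H$ and $a=\ell(A)$. A \emph{frame} is a sequence $x_1,\dots,x_a\in K$ such that each of the subgroups $K_j=\langle H,x_1,\dots,x_j\rangle$ contains $K_{j-1}$ with index $p$.

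\subsection{Presentations}
Each element of $K$ has a unique normal form $hx_1^{e_1}\cdots x_a^{e_a}$ with $h\in H$ and $0\le e_j<p$. By the \emph{basic data} we mean the group $H$, the integer $a$, the automorphisms $c_{x_j}|_H$, and the normal forms of the elements $x_j^p\in K_{j-1}$. We identify $H$ with a fixed representative of its isomorphism class.

\begin{lemma}\label{lem:present}
There are at most $p^{O(sn^2)}$ possibilities for the basic data. The group $K$, with its subgroup $H$ and its frame, is determined up to isomorphism by the basic data and the commutators $[x_j,x_k]\in H'$ for $j<k$.
\end{lemma}

\begin{proof}
Lemma \ref{lem:coh} bounds the number of choices of $H$. For each $j$ there are at most $p^{sn}$ automorphisms and $p^n$ normal forms. The listed data give $x_j^p$ and the action of $x_j$ on generators of $K_{j-1}$. They therefore determine $K_j$ from $K_{j-1}$.
\end{proof}

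\subsection{Cocycles}
The following estimate is used twice, once with $r=0$ and once with $r=2$.

\begin{lemma}\label{lem:cocycles}
Let $J_1,\dots,J_r$ be subsets of $\{1,\dots,a\}$, with $0\le r\le2$. Let $\nu$ be the number of three-element subsets of $\{1,\dots,a\}$ contained in no $J_i$. Then at most $p^{\nu+O(sn^2)}$ classes in $H^3(K)$ vanish on all the subgroups $L_i=\langle x_j:j\in J_i\rangle$.
\end{lemma}

\begin{proof}
These classes form a subgroup $\Omega$ of $H^3(K)$. By the spectral sequence, the image of the inflation $H^3(A)\to H^3(K)$ has index at most
\[
|H^3(H)|\cdot|H^1(A,H^2(H))|\cdot|H^2(A,H^1(H))|.
\]
The first two factors are at most $p^{O(sn^2)}$ by Lemma \ref{lem:coh}. Since $[K,H]\le H'$, the action of $A$ on $H^1(H)$ is trivial. This module is a sum of at most $s$ cyclic groups $C$, and
\[
|H^2(A,C)|\le|H_2(A,\Z)|\cdot|A|\le p^{n^2+n}
\]
by the universal coefficient theorem. So the whole index is at most $p^{O(sn^2)}$. It remains to bound the preimage $\widetilde\Omega$ of $\Omega$ in $H^3(A)$.

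Let $A_i$ be the image of $L_i$ in $A$. Restriction maps $\widetilde\Omega$ into the kernel of the inflation $H^3(A_i)\to H^3(L_i)$. That kernel has order at most
\[
|H^1(A_i,H^1(L_i\cap H))|\cdot|H^2(L_i\cap H)|\le p^{2n^2}.
\]
Hence the classes vanishing on all the $A_i$ have index at most $p^{4n^2}$ in $\widetilde\Omega$. By \eqref{eq:alt}, it now suffices to show that at most $p^\nu$ alternating trilinear forms $\phi:A^3\to\Tt$ vanish on all the $A_i$.

Such a form is determined by its values $\phi(x_j,x_k,x_l)$ for $j<k<l$. Choose these in order of increasing $j+k+l$. In $A$, the element $px_j$ is a combination of $x_1,\dots,x_{j-1}$, so $p\,\phi(x_j,x_k,x_l)$ is fixed by the earlier values. Thus each value has at most $p$ possibilities. It is zero when $\{j,k,l\}$ lies in some $J_i$.
\end{proof}

\subsection{The upper bound}

\begin{proposition}\label{prop:pt}
$\log_p\Pt(p^n)\le\frac16n^3+O(n^{14/5})$.
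\end{proposition}

\begin{proof}
Given a twisted group of order $p^n$, take $H\le K\le G$ as in Theorem \ref{thm:structure}, and choose a frame. Here $s=O(n^{4/5})$, so there are at most $p^{O(n^{14/5})}$ possibilities for the basic data. Fix them, and put $q=\ell(H')$. The commutators can be chosen in at most $p^{\binom a2q}$ ways, and they determine $K$. By Lemma \ref{lem:cocycles} with $r=0$, there are then at most $p^{\binom a3+O(n^{14/5})}$ classes in $H^3(K)$. Passing from $K$ to $G$ costs a factor $p^{O(n^{14/5})}$, by Lemma \ref{lem:index}. Finally
\[
\binom a2q+\binom a3\le\frac{(a+q)^3}6\le\frac{n^3}6.\qedhere
\]
\end{proof}

\section{The case of twisted groups of Hopf type}\label{sec:hopf}

\subsection{Automorphisms of a cocycle with a trivialization}
Let $\omega$ be a $3$-cocycle on a group $H$, let $E\le H$, and let $d\psi=\omega|_E$. Consider the triples $(f,\beta,\chi)$ with $f\in\Aut(H)$, $\beta\in C^2(H)$ and $\chi\in C^1(E)$, such that
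\[
f(E)=E,\qquad d\beta=\omega-f^*\omega,\qquad\beta|_E+d\chi=\psi-f^*\psi.
\]
They form a group under the product
\[
(f_1,\beta_1,\chi_1)(f_2,\beta_2,\chi_2)=(f_1f_2,\ \beta_2+f_2^*\beta_1,\ \chi_2+f_2^*\chi_1).
\]
The triples $(1,d\lambda,-\lambda|_E)$ with $\lambda\in C^1(H)$ form a normal subgroup. Denote the quotient by $\Gamma=\Gamma(H,\omega,E,\psi)$.

\begin{lemma}\label{lem:gamma}
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*]
\item If $H$ is a $p$-group of order at most $p^n$ generated by $s$ elements, then $|\Gamma|\le p^{3sn}$.
\item Suppose that $H$ is normal in a group $K$ and that $E=F\cap H$ for some $F\le K$. Suppose also that $\omega$ extends to a cocycle on $K$, and $\psi$ to a cochain on $F$ with $d\psi=\omega|_F$. Then
\[
\rho:F\to\Gamma,\qquad\rho(x)=(c_x|_H,\ \beta_x|_H,\ \chi_x|_E),
\]
is a homomorphism. Its restriction to $E$ depends only on $(H,\omega|_H,E,\psi|_E)$.
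\end{enumerate}
\end{lemma}

\begin{proof}
The kernel of $\Gamma\to\Aut(H)$ maps to $H^2(H)$ by $(1,\beta,\chi)\mapsto[\beta]$. An element in the kernel of this second map is represented by $(1,0,\chi)$ with $d\chi=0$. Hence $|\Gamma|\le|\Aut(H)|\,|H^2(H)|\,|H^1(E)|$, and (i) follows from Lemma \ref{lem:coh}.

The first identities in \eqref{eq:shF} and \eqref{eq:shG} show that $\rho(x)\in\Gamma$. The second ones show that $\rho(x)\rho(y)$ and $\rho(xy)$ differ by the triple attached to $\lambda=-\alpha_{x,y}|_H$. The last assertion is clear from the formulas for $\beta_x$ and $\chi_x$.
\end{proof}

\subsection{The effect of nondegeneracy}\label{sub:nondeg}
Let $(G,[\omega])$ be of Hopf type and of order $p^n$, with $F_i$ and $\psi_i$ as in Definition \ref{def:twisted}. Put $B=F_1\cap F_2$ and $b=(\psi_1-\psi_2)|_B$. Let $K\le G$, let $H$ be a Sims subgroup of $K$, and put $E_i=F_i\cap H$. Lemma \ref{lem:gamma} gives homomorphisms
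\[
\rho_i:F_i\cap K\to\Gamma_i=\Gamma(H,\omega|_H,E_i,\psi_i|_{E_i}).
\]
Define $Z_i=\ker\rho_i\cap H'$. This is a subgroup of $E_i$.

\begin{lemma}\label{lem:intersection}
$\ell(Z_1\cap Z_2)\le\ell(B:B\cap H')$.
\end{lemma}

\begin{proof}
Put $Z=Z_1\cap Z_2\le B$, and let $z\in Z$. Write $\chi^i_z$ for the shuffle cochain of $\psi_i$. Since $\rho_i(z)=1$, the element $z$ is central in $H$, and there are $\lambda_i\in C^1(H)$ with
\[
\beta_z|_H=d\lambda_i,\qquad\chi^i_z|_{E_i}=-\lambda_i|_{E_i}.
\]
The first equation shows that $\lambda_2-\lambda_1$ is a homomorphism on $H$, so it vanishes on $H'$. For $g\in B\cap H'$ we get
\[
b(z,g)-b(g,z)=\chi^1_z(g)-\chi^2_z(g)=\lambda_2(g)-\lambda_1(g)=0.
\]
Let $u_g$, $g\in B$, be the standard basis of $\C_bB$. We have shown that the $u_g$ with $g\in B\cap H'$ are fixed under conjugation by the $u_z$ with $z\in Z$.

By nondegeneracy, $\C_bB=\operatorname{End}(U)$ for some vector space $U$. The left regular module is a multiple of $U$, so $u_z$ has trace zero on $U$ for $z\ne1$. Therefore the conjugation character of $Z$ on $\operatorname{End}(U)$ vanishes away from $1$, and the fixed space has dimension $|B|/|Z|$. Hence $|B\cap H'|\le|B|/|Z|$.
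\end{proof}

\subsection{The upper bound}
The number of choices in the proof below is governed by the polynomial
\begin{align*}
P(c)={}&\tfrac12e(c+a_1+a_2)^2+u_1a_1\bigl(c+a_2+\tfrac12a_1\bigr)+u_2a_2\bigl(c+a_1+\tfrac12a_2\bigr)\\
&+a_1a_2\bigl(c+\tfrac12a_1+\tfrac12a_2\bigr).
\end{align*}

\begin{lemma}\label{lem:poly}
If $c,e,a_1,a_2,u_1,u_2$ are nonnegative with sum $n$, and $e\le c$, then $P(c)\le n^3/8$.
\end{lemma}

\begin{proof}
Put $X=c+a_1+u_2$ and $Y=e+a_2+u_1$, so that $X+Y=n$. Dropping nonnegative terms, we find
\begin{align*}
\tfrac12X^2Y&\ge\tfrac12e(c+a_1)^2+(u_1+a_2)\bigl(ca_1+\tfrac12a_1^2\bigr)+a_2u_2(c+a_1),\\
\tfrac12XY^2&\ge ea_2(c+a_1)+u_1a_1a_2+\tfrac12(c+a_1+u_2)a_2^2.
\end{align*}
The right hand sides add up to $P(c)+\frac12(c-e)a_2^2$. So $P(c)\le\frac12XYn\le n^3/8$.
\end{proof}

\begin{proposition}\label{prop:ph}
$\log_p\Ph(p^n)\le\frac18n^3+O(n^{14/5})$.
\end{proposition}

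\begin{proof}
Keep the notation of Section \ref{sub:nondeg}, with $K$ and $H$ given by Theorem \ref{thm:structure}. Put $t=\ell(G:K)$. We first make some choices and then count.

Since $G=F_1F_2$, we have
\[
|(F_1\cap K)(F_2\cap K)|\ge p^{-2t}\,\frac{|F_1|\,|F_2|}{|B|}=p^{-t}|K|.
\]
After adjoining at most $t$ generators to $H$, we may therefore assume that $F_1\cap K$ and $F_2\cap K$ generate $K$ modulo $H$. The group $H$ is still a Sims subgroup with $s=O(n^{4/5})$ generators.

Choose a frame in three parts. The first $c$ elements lie in $B\cap K$ and generate its image in $K/H$. The next $a_1$ lie in $F_1\cap K$ and, with the previous ones, generate its image. The last $a_2$ lie in $F_2\cap K$. Call the three index sets $I_0,I_1,I_2$, and put $J_i=I_0\cup I_i$. Thus $x_j\in F_i$ for $j\in J_i$.

We may replace $(\omega,\psi_i)$ by $(\omega+d\eta,\ \psi_i+\eta|_{F_i}+d\theta_i)$ for any $\eta\in C^2(G)$ and $\theta_i\in C^1(F_i)$. This changes neither $[\omega]$ nor $[b]$. Cochains extend from subgroups, so we may assume that $\omega|_H$ is a representative of its class fixed in advance. In the same way we may assume that each $\psi_i|_{E_i}$ is a fixed representative of its class modulo coboundaries.

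Define $e,u_1,u_2$ by
\[
e=\ell(Z_1\cap Z_2),\qquad e+u_2=\ell(Z_2),\qquad e+u_1+u_2=\ell(H').
\]
These numbers are nonnegative, and $\ell(Z_1)\le e+u_1$ because $Z_1Z_2\subset H'$. Put $\bar c=t+c+\ell(H:H')$. The chain $B\ge B\cap K\ge B\cap H\ge B\cap H'$ shows that $\ell(B:B\cap H')\le\bar c$. With Lemma \ref{lem:intersection} we obtain
\begin{equation}\label{eq:constraints}
e\le\bar c,\qquad\bar c+e+a_1+a_2+u_1+u_2=n.
\end{equation}

We now reconstruct $(G,[\omega])$ in five steps.
\begin{enumerate}[label=(\roman*),leftmargin=*]
\item Choose $t,c,a_1,a_2$, the basic data, the cocycle $\omega|_H$, the subgroups $E_i$ and the cochains $\psi_i|_{E_i}$. By Lemmas \ref{lem:coh} and \ref{lem:present}, there are at most $p^{O(sn^2)}$ possibilities. They determine $\Gamma_i$, $\rho_i|_{E_i}$ and $Z_i$. We keep only those which satisfy \eqref{eq:constraints}.

\item Choose the elements $\rho_i(x_j)\in\Gamma_i$ for $j\in J_i$. By Lemma \ref{lem:gamma}, there are at most $p^{O(sn^2)}$ possibilities.

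\item Choose the commutators. If $j,k\in J_i$, then $[x_j,x_k]$ lies in $E_i\cap H'$ and its image under $\rho_i$ is known. So it lies in a known coset of $Z_i$. If $j,k\in I_0$, this holds for both values of $i$. If $j\in I_1$ and $k\in I_2$, we use only that it lies in $H'$. The logarithm of the number of possibilities is at most
\[
\tfrac12c^2e+\sum_{i=1}^2\bigl(ca_i+\tfrac12a_i^2\bigr)(e+u_i)+a_1a_2(e+u_1+u_2).
\]
This is the sum of the first three terms of $P(c)$. The group $K$ and its frame are now determined.

\item Choose $[\omega|_K]$. It vanishes on $\langle x_j:j\in J_i\rangle\le F_i$ for $i=1,2$. A triple of indices contained in neither $J_1$ nor $J_2$ meets both $I_1$ and $I_2$. So Lemma \ref{lem:cocycles} applies with
\[
\nu\le a_1a_2\bigl(c+\tfrac12a_1+\tfrac12a_2\bigr),
\]
which is the last term of $P(c)$.

\item Pass from $K$ to $G$. By Lemma \ref{lem:index}, there are at most $p^{O(tn^2)}$ possibilities.
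\end{enumerate}
For each choice in (i), the remaining steps allow at most $p^{P(c)+O(n^{14/5})}$ possibilities. By \eqref{eq:constraints} and Lemma \ref{lem:poly}, $P(c)\le P(\bar c)\le n^3/8$.
\end{proof}

\section{Elementary abelian groups and their fusion algebras}\label{sec:lower}

Let $V=\F_p^n$, with basis $e_1,\dots,e_n$. To an alternating trilinear form $\phi:V^3\to\F_p$ we attach the cochain
\[
\omega_\phi(x,y,z)=\frac1p\sum_{i<j<k}\phi(e_i,e_j,e_k)\,x_iy_jz_k.
\]
It is trilinear, hence a cocycle, and $\alt[\omega_\phi]=\phi/p$. So distinct forms give distinct classes.

\subsection{Hopf algebras}

\begin{proposition}\label{prop:lowerhopf}
$\log_p\Ph(p^n)\ge\frac18n^3-O(n^2)$.
\end{proposition}

\begin{proof}
Write $V=F_1\oplus F_2$ as a sum of coordinate subspaces of dimensions $n_1=\lfloor n/2\rfloor$ and $n_2=\lceil n/2\rceil$. If $\phi$ vanishes on $F_1$ and on $F_2$, then so does $\omega_\phi$. In that case $(V,[\omega_\phi])$ is of Hopf type, with $\psi_1=\psi_2=0$. There are $p^{n_1n_2(n-2)/2}$ such forms. An isomorphism class of twisted groups accounts for at most $|\mathrm{GL}(V)|\le p^{n^2}$ of them.
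\end{proof}

The resulting Hopf algebras are abelian extensions with trivial actions; compare \cite{Natale} and the appendix of \cite{GGU}.

\subsection{What the fusion algebra remembers}
The \emph{radical function} of $\phi$ assigns to $g\in V$ the subspace
\[
\Rad_\phi(g)=\{h\in V:\phi(g,h,-)=0\}.
\]

\begin{lemma}\label{lem:radical}
Among the forms $\phi$ for which $D^{\omega_\phi}(V)$ has a given fusion algebra, at most $p^{4n^2}$ radical functions occur.
\end{lemma}

\begin{proof}
A simple object $X$ of $\Rep D^{\omega_\phi}(V)$ consists of a degree $g\in V$ and an irreducible projective representation of $V$ with cocycle $(x,y)\mapsto\alpha_{x,y}(g)$; see \cite{DPR,GGU}. Every degree occurs, and degrees add under tensor product. The simple objects of degree $0$ are the characters $\xi$ of $V$, and tensoring with $\xi$ multiplies the action by $\xi$.

We have $\alpha_{x,y}(g)-\alpha_{y,x}(g)=\phi(g,x,y)/p$. So the elements of $\Rad_\phi(g)$ act on $X$ by scalars. The operator of any other element is conjugate to a nontrivial multiple of itself, and has trace zero. It follows that $\xi\otimes X\cong X$ if and only if $\xi$ is trivial on $\Rad_\phi(g)$.

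The radical function is therefore determined by the fusion algebra $R$, its grading by $V$, and the embedding of the character group of $V$ in its basis. The basis has at most $p^{2n}$ elements, so there are at most $p^{2n^2}$ such embeddings. Each coordinate $\deg_i$ of a grading is determined by the ring homomorphism
\[
R\to\C,\qquad X\mapsto e^{2\pi\sqrt{-1}\deg_i(X)/p}\,\mathrm{FPdim}(X).
\]
There are at most $p^{2n}$ homomorphisms $R\to\C$, and hence at most $p^{2n^2}$ gradings.
\end{proof}

\subsection{Reading a form from its radical function}
Put $k=\lceil\sqrt n\rceil$ and $m=n-5k-1$, and assume that $m\ge3$. Write $V=V_0\oplus\F_p^{5k+1}$ with $\dim V_0=m$. Name the coordinates on the second summand
\[
w,\qquad x_i,\ x_i',\ r_i,\ y_i,\ z_i\qquad(1\le i\le k).
\]
Arrange a basis of $V_0^*$, padded with zeros, as an array $(\lambda_{ij})_{1\le i,j\le k}$. Let $L_j$ be the span of $\lambda_{1j},\dots,\lambda_{kj}$, so that $V_0^*=\bigoplus_jL_j$. We extend each alternating trilinear form $\phi_0$ on $V_0$ to $V$ by
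\begin{equation}\label{eq:extend}
\phi=\phi_0+\sum_iw\wedge x_i\wedge x_i'+\sum_{i,j}x_i\wedge y_j\wedge\lambda_{ij}+\sum_jr_j\wedge y_j\wedge z_j.
\end{equation}

\begin{lemma}\label{lem:read}
Let $u,v\in V_0$, and suppose that $\phi_0(u,v,-)\in L_l$ for some $l$. Then there are $g,h\in V$, with components $u,v$ in $V_0$, such that $h\in\Rad_\phi(g)$.
\end{lemma}

\begin{proof}
Write $\phi_0(u,v,-)=-\sum_it_i\lambda_{il}$. Let $g$ have component $u$ and
\[
w(g)=1,\qquad x_i(g)=t_i,\qquad r_j(g)=1\quad(j\ne l).
\]
Let $h$ have component $v$ and
\[
y_l(h)=1,\qquad x_i'(h)=-\lambda_{il}(u),\qquad z_j(h)=-\sum_it_i\lambda_{ij}(v)\quad(j\ne l).
\]
All other coordinates of $g$ and $h$ are zero. Expanding \eqref{eq:extend}, we find that modulo multiples of $w$,
\begin{align*}
\phi(g,h,-)\equiv{}&\phi_0(u,v,-)+\sum_it_i\lambda_{il}-\sum_i\bigl(x_i'(h)+\lambda_{il}(u)\bigr)x_i\\
&-\sum_j\Bigl(\sum_it_i\lambda_{ij}(v)+r_j(g)z_j(h)\Bigr)y_j.
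\end{align*}
The coefficient of $y_l$ is $\phi_0(u,v,v)=0$, and the other terms cancel by construction. So $\phi(g,h,-)$ is a multiple of $w$. It vanishes at $g$, where $w(g)=1$, and hence it is zero.
\end{proof}

\begin{proposition}\label{prop:loweralg}
$\log_p\Alg(p^n)\ge\frac16n^3-O(n^{5/2})$.
\end{proposition}

\begin{proof}
We may assume that $m\ge3$. Fix a basis $v_1,\dots,v_m$ of $V_0$. For a form $\phi_0$, let $\kappa_i$ be the dimension of the kernel of
\[
f_i:V_0\to V_0^*,\qquad f_i(v)=\phi_0(v_i,v,-).
\]
Each $\im f_i\cap L_j$ has codimension at most $\kappa_i$ in $L_j$. So $T_i=\sum_jf_i^{-1}(L_j)$ has codimension at most $k\kappa_i$ in $V_0$.

Suppose that the extensions of $\phi_0$ and $\phi_0+\delta$ have the same radical function. The two extensions differ by $\delta$, so Lemma \ref{lem:read} gives $\delta(v_i,T_i,-)=0$. Thus $\delta(v_i,-,-)$ is a bilinear form on $V_0/T_i$, and there are at most $p^{k^2\sum_i\kappa_i^2}$ possibilities for $\delta$.

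Now choose $\phi_0$ uniformly at random. If $v\notin\F_pv_i$, then $f_i(v)$ is uniformly distributed on a space of dimension $m-2$. Hence the expectation of $p^{\kappa_i}$ is at most $p+p^2\le2p^2$. For $j\ge2$, the probability that $\kappa_i\ge j$ is then at most $2^{3-j}$, so the expectation of $\kappa_i^2$ is bounded by an absolute constant. Therefore $\sum_i\kappa_i^2=O(m)$ for at least half of the forms $\phi_0$.

Each of these shares the radical function of its extension with at most $p^{O(n^2)}$ forms. So there are at least $p^{\binom m3-O(n^2)}$ radical functions. Since $m=n-O(\sqrt n)$, Lemma \ref{lem:radical} completes the proof.
\end{proof}

\section{The enumeration theorems}\label{sec:main}

\subsection{Prime power dimension}

\begin{theorem}\label{thm:main}
Let $p$ be a prime and $n\ge1$.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*]
\item The number of isomorphism classes of semisimple complex Hopf algebras of dimension $p^n$ is
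\[
p^{\frac18n^3+O(n^{14/5})}.
\]
\item Each of the following numbers is $p^{\frac16n^3+O(n^{14/5})}$:
\begin{itemize}
\item the number of integral fusion categories of dimension $p^n$, up to tensor equivalence;
\item the number of categories $\Rep D^\omega(G)$ with $|G|=p^n$, up to braided equivalence;
\item the number of fusion algebras of the categories $\Rep D^\omega(G)$ with $|G|=p^n$, up to isomorphism of based rings.
\end{itemize}
\end{enumerate}
The implied constants are independent of $p$ and $n$.
\end{theorem}

\begin{proof}
By \ref{q3}, these numbers are $\Hopf(p^n)$, $\Fus(p^n)$, $\Dbl(p^n)$ and $\Alg(p^n)$. In Lemma \ref{lem:compare} we have $M=p^{O(n^2)}$. Part (i) follows from that lemma and Propositions \ref{prop:ph} and \ref{prop:lowerhopf}. Part (ii) follows from that lemma and Propositions \ref{prop:pt} and \ref{prop:loweralg}.
\end{proof}

\subsection{Arbitrary dimension}
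We use the theorem of Pyber \cite{Pyber} that at most $N^{O(\mu)}$ groups of order $N$ have Sylow subgroups of prescribed isomorphism types. Like the bound on generators quoted in Lemma \ref{lem:compare}, it depends on the classification of finite simple groups. Theorem \ref{thm:main} does not.

The next lemma combines two standard facts, one on Sylow subgroups of a product and one on groups of central type \cite{DJ}.

\begin{lemma}\label{lem:sylow}
If $(G,[\omega])$ is of Hopf type, then so is its restriction to a Sylow $p$-subgroup.
\end{lemma}

\begin{proof}
Choose Sylow $p$-subgroups $P_i\le F_i$ and $P\le G$ with $P_1\le P$. We have ${}^gP_2\le P$ for some $g=g_1g_2$ with $g_i\in F_i$. After conjugating $P$ and $P_1$ by $g_1^{-1}$, and $P_2$ by $g_2$, we may assume that $P_1,P_2\le P$. Put $B=F_1\cap F_2$ and $Q=P_1\cap P_2$. Then
\[
|P|\ge|P_1P_2|=\frac{|P_1|\,|P_2|}{|Q|}\ge\frac{|F_1|_p\,|F_2|_p}{|B|_p}=|P|.
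\]
Hence $P=P_1P_2$, and $Q$ is a Sylow subgroup of $B$.

Let $b=\psi_1-\psi_2$, and let $U$ be a simple $\C_bQ$-module. The dimension $[B:Q]\dim U$ of the induced module is divisible by $\sqrt{|B|}$. So $\sqrt{|Q|}$ divides $\dim U$, and $\C_bQ$ is a matrix algebra.
\end{proof}

\begin{theorem}\label{thm:general}
Let $N=\prod_pp^{n_p}\ge2$ and $\mu=\max_pn_p$. The numbers of group-theoretical Hopf algebras and of group-theoretical fusion categories of dimension $N$ satisfy
\begin{align*}
\log\Hopf(N)&=\frac18\sum_pn_p^3\log p+O(\mu^{9/5}\log N),\\
\log\Fus(N)&=\frac16\sum_pn_p^3\log p+O(\mu^{9/5}\log N).
\end{align*}
\end{theorem}

\begin{proof}
A twisted group of order $N$ determines, for each $p$, the isomorphism class of its restriction to a Sylow $p$-subgroup. Every family of such classes occurs, as one sees by taking direct products. A direct product of twisted groups of Hopf type is of Hopf type.

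Fix a family. By Pyber's theorem there are at most $N^{O(\mu)}$ possibilities for $G$. Fix $G$ and one Sylow subgroup for each $p$. The restriction of $[\omega]$ to that subgroup is known up to an automorphism, which leaves at most $p^{n_p^2}$ possibilities. These restrictions determine $[\omega]$. Therefore
\[
\prod_p\Pt(p^{n_p})\le\Pt(N)\le N^{O(\mu)}\prod_p\Pt(p^{n_p}).
\]
By Lemma \ref{lem:sylow}, the same inequalities hold for $\Ph$. Now apply Lemma \ref{lem:compare} and Theorem \ref{thm:main}, noting that $\sum_pn_p^{14/5}\log p\le\mu^{9/5}\log N$.
\end{proof}

\section{Examples}\label{sec:examples}

\subsection{Groups}
If the cocycle is omitted from the proof of Proposition \ref{prop:pt}, the exponent becomes $\binom a2q\le\frac12a^2(n-a)\le\frac2{27}n^3$. This recovers the upper bound of Sims, with a weaker error term.

\subsection{Hopf algebras which come from groups}
Consider the semisimple Hopf algebras of dimension $p^n$ whose representation category is Morita equivalent to that of a group. They include everything obtained from group algebras by repeated duality and Drinfeld twisting. By the proof of Lemma \ref{lem:compare}, each group accounts for at most $p^{O(n^2)}$ of them. So their proportion among all semisimple Hopf algebras of dimension $p^n$ is
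\[
p^{-\frac{11}{216}n^3+O(n^{14/5})}.
\]

\subsection{Categories which come from Hopf algebras}
In the same way, the proportion of integral fusion categories of dimension $p^n$ which are Morita equivalent to the representations of a Hopf algebra is
\[
p^{-\frac1{24}n^3+O(n^{14/5})}.
\]
The gap is already visible in twisted equivariant K-theory. Among the fusion algebras of the twisted doubles $D^\omega(G)$ with $|G|=p^n$, at most this proportion are fusion algebras of the Drinfeld double of a semisimple Hopf algebra.

\subsection{Bounded dimension}
For $N\le x$ we have $\sum_pn_p^3\log_2p\le(\log_2x)^3$. The largest power of $2$ not exceeding $x$ attains this bound up to $O((\log x)^2)$. By Theorem \ref{thm:general}, the numbers of group-theoretical Hopf algebras and of group-theoretical fusion categories of dimension at most $x$ are, respectively,
\[
2^{(\frac18+o(1))(\log_2x)^3}\qquad\text{and}\qquad2^{(\frac16+o(1))(\log_2x)^3}.
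\]

\section{Appendix: Bilinear maps with small images}\label{sec:appendix}

Vector spaces here are finite dimensional over $\F_p$. The first lemma is a weak form, valid over any field, of Flanders' observation on spaces of matrices of bounded rank \cite{Flanders}. The passage from a large set of vectors of small rank to a subspace, in the proposition after it, is modelled on an argument of P.~M.~Neumann \cite{Neumann}.

\begin{lemma}\label{lem:flanders}
Let $\mathcal L\subset\Hom(V,W)$ be a subspace whose elements have rank at most $b$. There are subspaces $U\subset V$ and $I\subset W$, with $\codim U\le2b$ and $\dim I\le2b$, such that $f(U)\subset I$ for all $f\in\mathcal L$.
\end{lemma}

\begin{proof}
We use induction on $b$, and may assume that some $f_0\in\mathcal L$ has rank exactly $b>0$. For $f\in\mathcal L$, let $r$ be the rank of the induced map $\ker f_0\to W/\im f_0$. Choose an $r$-dimensional subspace $J\subset f(\ker f_0)$ with $J\cap\im f_0=0$, and let $\pi:W\to W/J$ be the projection. The space $J$ lies in the images of both $f$ and $f+f_0$. Hence
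\[
b=\rk(\pi f_0)\le\rk(\pi f)+\rk(\pi(f+f_0))\le2(b-r),
\]
so $r\le b/2$. Apply the induction hypothesis to the space of induced maps, and take the preimage in $W$ of the resulting subspace of $W/\im f_0$.
\end{proof}

\begin{proposition}\label{prop:bilinear}
Let $k\ge1$, and let $\gamma:V\times V\to W$ be a bilinear map with $\dim\gamma(T,T)\le k\dim T$ for all subspaces $T\subset V$. Put $m=2k+1$. Then there is a subspace $U\subset V$ with
\[
\codim U\le7m^3,\qquad\dim\gamma(U,U)\le6m^3.
\]
\end{proposition}

\begin{proof}
Let $\mathcal A$ be the set of $v\in V$ with $\rk\gamma(v,-)\le m^2$. It is closed under scalar multiplication. Choose a subspace $X$ which is maximal subject to $X\cap\mathcal A=\{0\}$. By maximality, $V=\mathcal A+X$.

We claim that $\dim X<m$. Otherwise take a subspace $Y\subset X$ of dimension $m$, and choose $v_1,\dots,v_m\in V$ independently and uniformly at random. Consider the linear map
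\[
Y^m\to W,\qquad(y_1,\dots,y_m)\mapsto\sum_j\gamma(y_j,v_j).
\]
A given nonzero tuple has an entry $y_j\notin\mathcal A$, so it lies in the kernel with probability less than $p^{-m^2}$. There are fewer than $p^{m^2}$ such tuples. Hence the map is injective for some choice of the $v_j$. For $T=Y+\langle v_1,\dots,v_m\rangle$ we get $m^2\le\dim\gamma(T,T)\le2km$, a contradiction.

Let $X_0$ be the span of $X\cap(\mathcal A+\mathcal A+\mathcal A)$, and put $V_1=\mathcal A+X_0$. If $a,a'\in\mathcal A$, then $a+a'=a''+x$ with $a''\in\mathcal A$ and $x\in X$, and this forces $x\in X_0$. So $V_1$ is closed under addition and is a subspace. Its codimension is less than $m$, because $V=V_1+X$.

Every element of $X_0$ is a sum of at most $3(m-1)$ elements of $\mathcal A$. Hence $\rk\gamma(v,-)\le3m^3$ for all $v\in V_1$. By Lemma \ref{lem:flanders}, there is a subspace $V_2$ of codimension at most $6m^3$ with $\dim\gamma(V_1,V_2)\le6m^3$. Take $U=V_1\cap V_2$.
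\end{proof}

\end{document}
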